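\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BCS}{\text{\upshape BCS}}
\newcommand{\AF}{\text{\upshape AF}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\AGM}{AGM}
\DeclareMathOperator{\arccosh}{arccosh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Dimensional crossover of mean-field antiferromagnetic order]{Dimensional crossover of mean-field antiferromagnetic order in an anisotropic 3D Hubbard model at half-filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Hartree--Fock theory for the half-filled Hubbard model with coupling $U$, in-plane hopping $1$, and interlayer hopping $t_z$. Langmann and Lenells showed that, as $U\to0$, the ratio of the gap to the N\'eel temperature $T_N$ deviates from the universal BCS function by a term of order $\sqrt U$ if $t_z=0$, and by an exponentially small term if $t_z\in(0,2)$ is fixed. We prove asymptotic formulas that are uniform for all $t_z\geq0$ and all temperatures below $T_N$. The passage from two to three dimensions takes place at $t_z\asymp e^{-2\pi/\sqrt U}$ and is described by an explicit, strictly decreasing function. The deviation changes sign at $t_z\sim2\sqrt U/\pi$, and we find its exact order and sign for every fixed $t_z$, including an anomalous order $\sqrt{T_N}$ at $t_z=2$. We also prove that the two-dimensional gap ratio exceeds the BCS value for every $U>0$.
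\end{abstract}

\maketitle

\section{Introduction}
Since 1963, the Hubbard model \cite{Hub} has been the standard minimal description of interacting electrons on a lattice. Its two-dimensional version is widely used for layered materials, although the layers of a real crystal are coupled by a small hopping parameter $t_z$. Langmann and Lenells \cite{LL1} examined what is lost by neglecting this parameter. Within Hartree--Fock theory at half-filling, they obtained one set of weak-coupling formulas for $t_z=0$ and a very different set for $t_z$ in compact subsets of $(0,2)$. Their results show that the limits $U\to0$ and $t_z\to0$ do not commute, but they do not say where or how one behavior turns into the other. We answer this question by treating all $t_z\geq0$ at once. As in \cite{LL1}, all statements concern the mean-field equation and not the full many-body problem.

\subsection{Mean-field equation and N\'eel temperature}
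We take the in-plane hopping as the unit of energy. Let $N_{t_z}(\epsilon)$ be the density of states of the band $-2(\cos k_1+\cos k_2)-2t_z\cos k_3$. It is an even probability density supported in $|\epsilon|\leq4+2t_z$. Put
$$\varphi_T(Z):=\frac{\tanh(\frac{\sqrt Z}{2T})}{\sqrt Z}\quad(T>0),\qquad\varphi_0(Z):=\frac1{\sqrt Z}.$$
The N\'eel temperature $T_N=T_N(U,t_z)$ and, for $0\leq T<T_N$, the antiferromagnetic gap $\Delta_\AF=\Delta_\AF(U,t_z,T)$ are the unique positive solutions of
\begin{align}\label{gapeq}
\frac1U=\int_0^\infty N_{t_z}(\epsilon)\varphi_{T_N}(\epsilon^2)d\epsilon,\qquad
\frac1U=\int_0^\infty N_{t_z}(\epsilon)\varphi_T(\Delta_\AF^2+\epsilon^2)d\epsilon.
\end{align}
See \cite{BLS} for the underlying theory and \cite[Section 3]{LL1} for the derivation and unique solvability of \eqref{gapeq}.

Let $\gamma$ be Euler's constant. By \cite[Theorem 2.4]{LL1},
\begin{align}\label{TN2D}
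T_N(U,0)=\frac{32e^\gamma}{\pi}e^{-\sqrt{4\pi^2/U+a_1}}\big(1+O(e^{-4\pi/\sqrt U})\big)\qquad\text{as $U\downarrow0$},
\end{align}
where, in the form found in \cite{LL2}, $a_1=\frac{\pi^2}6+(\gamma+\ln\frac4\pi)^2-\int_0^\infty\frac{(\ln x)^2}{\cosh^2x}dx\approx0.3260$. We will measure $t_z$ on this scale, by setting
\begin{align}\label{sigmadef}
T_0:=\frac{32e^\gamma}{\pi}e^{-2\pi/\sqrt U},\qquad\sigma:=\frac{t_z}{T_0}.
\end{align}

\subsection{Gap ratio}
The gap ratio is $\hat m(U,t_z,T):=\Delta_\AF/T_N$, and $y:=T/T_N$ is the reduced temperature. Let
$$K(X,y;\epsilon):=\varphi_y(X+\epsilon^2)-\varphi_1(\epsilon^2),\qquad J(x,y):=\int_0^\infty K(x^2,y;\epsilon)d\epsilon.$$
Subtracting the equations in \eqref{gapeq} and rescaling, we see that $\hat m$ is the unique positive solution of
\begin{align}\label{ratioeq}
\int_0^\infty N_{t_z}(T_N\epsilon)K(\hat m^2,y;\epsilon)d\epsilon=0.
\end{align}
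For a constant density of states, the solution would be the universal function $f_\BCS(y)$ of Bardeen--Cooper--Schrieffer (BCS) theory. It is defined by $J(f_\BCS(y),y)=0$ and decreases strictly from $\pi e^{-\gamma}$ to $0$ on $[0,1]$.

Theorems 2.6 and 2.7 of \cite{LL1} state that, as $U\downarrow0$,
\begin{align}\label{old2D}
\hat m&=f_\BCS(y)+c_1(y)\sqrt U+O(U)&&\text{for $t_z=0$},\\ \label{old3D}
\hat m&=f_\BCS(y)+O\big(U^{-1}e^{-2/(N_{t_z}(0)U)}\big)&&\text{for $t_z$ in compact subsets of $(0,2)$},
\end{align}
in both cases for $y$ in compact subsets of $[0,1)$. Here
$$c_1(y)=\frac{f_\BCS(y)-yf_\BCS'(y)}{2\pi}\int_0^\infty\ln\Big(\frac{16}\epsilon\Big)K(f_\BCS(y)^2,y;\epsilon)d\epsilon.$$
Theorem 2.8 of \cite{LL1} expresses the correction in \eqref{old3D} as an integral, under the same restrictions.

\subsection{Brief description of main results}
We prove six theorems, of which Theorem \ref{crossoverth} is the central one.
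\begin{enumerate}[$-$]
\item Theorem \ref{densityth} shows that $N_{t_z}''(0)>0$ for all $t_z>0$ other than $t_z=2$, where there is a cusp.
\item Theorem \ref{Neelth} determines $T_N$ up to a factor $1+o(1)$, uniformly for $t_z\geq0$.
\item Theorem \ref{crossoverth} extends \eqref{old2D} to all $t_z\geq0$ and all $y\in[0,1)$. The coefficient $c_1(y)$ is replaced by an explicit function $c_1(y,\sigma)$.
\item Theorem \ref{uniformth} gives a finer uniform formula, which reproduces the rates in both \eqref{old2D} and \eqref{old3D}. For small $t_z$ it also gives a convergent expansion with an exponentially small error.
\item Theorem \ref{3Dth} evaluates the leading correction on the three-dimensional side of the crossover.
\item Theorem \ref{monotoneth} shows that the 2D gap ratio increases strictly with $U$ on all of $(0,\infty)$.
\end{enumerate}

\subsection{Universality}
We measure the deviation from universality by
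\begin{align}\label{deltadef}
\delta=\delta(U,t_z,y):=\frac{\hat m(U,t_z,yT_N)}{f_\BCS(y)}-1,\qquad0\leq y<1.
\end{align}
For each $y$, our results give the following picture as $U\downarrow0$.
$$\begin{array}{l|c|l}
\text{range of $t_z$}&\text{sign of $\delta$}&\text{order of $|\delta|$}\\ \hline
t_z=O(T_0)&+&U^{1/2}\\
T_0\ll t_z\ll U^{1/2}&+&T_N^2/(t_z^2|\ln t_z|)\\
U^{1/2}\ll t_z\ll1&-&T_N^2/(U|\ln t_z|)\\
t_z\notin\{0,2\}\text{ fixed}&-&T_N^2/U\\
t_z=2&+&T_N^{1/2}
\end{array}$$
Thus an exponentially small interlayer hopping suffices to remove the $\sqrt U$ term. On the other hand, \eqref{old3D} fails at $t_z=2$, where the Fermi surface passes through saddle points of the band.

\subsection{Related other works}
The zero-temperature gap in two dimensions was determined in \cite{LL2}, which confirmed a formula of Hirsch \cite{Hir}. The analog of \eqref{old3D} for the bilayer model was recently proved in \cite{LL3}, again with the interlayer hopping bounded away from $0$ and $y$ bounded away from $1$. The doped 2D model is studied in \cite{CLL}. To our knowledge, no earlier theorem covers the crossover.

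For continuum BCS models, universality was proved by Langmann and Triola \cite{LT} and by Henheik and Lauritsen \cite{HL}. Proposition 2.1 of \cite{HL} gives a relative error bound up to the critical temperature in the original BCS model; this is the kind of uniformity in $y$ that we obtain here. It is well known in physics that interlayer hopping cuts off the logarithmic singularity of $N_0$, and that saddle points in three dimensions produce square-root singularities \cite{vH}. Exact results for the anisotropic cubic lattice can be found in \cite{DJ}.

We take the reduction \eqref{ratioeq} and the scaling property of $J$ from \cite{LL1}. Deriving inequalities from a single sign change of a kernel is a classical device, see \cite{Kar}.

\subsection{Organization of the paper}
Section \ref{mainsec} contains the statements. In Section \ref{eqsec}, we solve \eqref{ratioeq} for any density of states that is nearly constant in a weighted norm, and we establish a sign property of $K$. Sections \ref{densitysec}, \ref{Neelsec}, and \ref{hatmsec} treat $N_{t_z}$, $T_N$, and $\hat m$, respectively.

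\subsection{Notation}
The letters $C$ and $c$ denote positive constants whose values may vary. Unless otherwise stated, these constants and those implied by $O(\cdot)$ are independent of all parameters. We write $a\asymp b$ if $cb\leq a\leq Cb$, and $a_+:=\max(a,0)$. The product $yf_\BCS'(y)$ is taken to be $0$ at $y=0$. In Sections \ref{eqsec}--\ref{hatmsec} we abbreviate
$$t=t_z,\qquad\tau=T_N(U,t_z),\qquad s=t/\tau,\qquad f=f_\BCS(y),$$
and, except in Section \ref{monotonesubsec}, we assume that $U$ is smaller than a suitable absolute constant.

\section{Main results}\label{mainsec}

\subsection{The density of states near the Fermi level}

\begin{theorem}[Behavior of $N_{t_z}(\epsilon)$ at $\epsilon=0$]\label{densityth}
If $t_z\in(0,\infty)\setminus\{2\}$, then $N_{t_z}$ is smooth near $0$ and $N_{t_z}''(0)>0$. Moreover,
$$N_2(\epsilon)=N_2(0)-\frac{\sqrt{|\epsilon|}}{4\sqrt2\,\pi^2}+O(|\epsilon|^{3/2})\qquad\text{as $\epsilon\to0$}.$$
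\end{theorem}
\begin{proof}See Section \ref{densitysubsec}.\end{proof}

\subsection{The N\'eel temperature for all $t_z$}
Define
$$\Psi(s):=-2\int_0^sJ(2a,1)\frac{da}a,\qquad b_0(t_z):=\int_0^{4+2t_z}\frac{N_{t_z}(\epsilon)-N_{t_z}(0)}{\epsilon}d\epsilon.$$

\begin{theorem}[Small $U$ behavior of the N\'eel temperature]\label{Neelth}
The following hold as $U\downarrow0$.

$(a)$ Uniformly for $t_z\in[0,\frac12]$,
\begin{align}\label{Neelimplicit}
\Big(\ln\frac{32e^\gamma}{\pi T_N}\Big)^2-\Psi\Big(\frac{t_z}{T_N}\Big)=\frac{4\pi^2}U+a_1+O\Big(\frac{t_z^2+T_N^2}U\Big).
\end{align}
In particular, uniformly for $0\leq\sigma\leq U^{-1/2}$,
\begin{align}\label{Neelexplicit}
T_N=T_0\exp\Big(-\frac{a_1+\Psi(\sigma)}{4\pi}\sqrt U+O\big(U\ln^3(2+\sigma)\big)\Big).
\end{align}

$(b)$ Uniformly for all $t_z$ such that $t_z\geq T_N$,
\begin{align}\label{Neel3D}
T_N=\frac{8+4t_z}{\pi e^{-\gamma}}e^{-\frac{1/U-b_0(t_z)}{N_{t_z}(0)}}\bigg(1+O\Big(e^{-2t_z/T_N}+\frac{T_N^2}{(|t_z-2|+T_N)^{3/2}}\Big)\bigg).
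\end{align}
This applies whenever $\sigma\geq U^{-1/2}$, and the error is then $O(e^{-1/\sqrt U})$.
\end{theorem}
\begin{proof}See Section \ref{Neelsec}.\end{proof}

For $t_z$ in compact subsets of $(0,2)$, formula \eqref{Neel3D} reduces to \cite[Theorem 2.5]{LL1}.

\subsection{The mean field for all $t_z$}
For $y\in[0,1)$ and $\sigma\geq0$, define the crossover function
\begin{align}\label{c1def}
c_1(y,\sigma):=\frac{f_\BCS(y)-yf_\BCS'(y)}{2\pi}\int_\sigma^\infty\Big(J(2a,1)-J\big(\sqrt{f_\BCS(y)^2+4a^2},y\big)\Big)\frac{da}a.
\end{align}
We also put
$$\rho(y):=f_\BCS(y)\big(f_\BCS(y)-yf_\BCS'(y)\big),\qquad k_y(\epsilon):=\frac{K(f_\BCS(y)^2,y;\epsilon)}{f_\BCS(y)^2}.$$
Lemma \ref{kernellemma} shows that $\rho(y)\asymp1$ and $f_\BCS(y)\asymp\sqrt{1-y}$.

\begin{theorem}[Crossover from two to three dimensions]\label{crossoverth}
As $U\downarrow0$,
\begin{align}\label{crossover}
\hat m(U,t_z,yT_N)=f_\BCS(y)+c_1\Big(y,\frac{t_z}{T_0}\Big)\sqrt U+O\big(U\sqrt{1-y}\big)
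\end{align}
uniformly for $t_z\in[0,\infty)$ and $y\in[0,1)$. The function $\sigma\mapsto c_1(y,\sigma)$ is continuous, positive, and strictly decreasing, with
$$c_1(y,0)=c_1(y),\qquad c_1(y,\sigma)=\frac{f_\BCS(y)\rho(y)}{32\pi\sigma^2}\big(1+O(\sigma^{-2})\big)\quad\text{as $\sigma\to\infty$}.$$
At zero temperature, it is given in terms of the dilogarithm by
\begin{align}\label{dilog}
c_1(0,\sigma)=\frac{e^{-\gamma}}4\Big(a_1+\Psi(\sigma)+\frac12\Li_2\Big(-\frac{4e^{2\gamma}\sigma^2}{\pi^2}\Big)\Big).
\end{align}
\end{theorem}
\begin{proof}See Section \ref{crossoversubsec}.\end{proof}

In particular, if $y$ is fixed and $t_z$ depends on $U$, then $\hat m-f_\BCS(y)=o(\sqrt U)$ if and only if $t_ze^{2\pi/\sqrt U}\to\infty$.

The next theorem has an error term adapted to the size of the correction. Let
$$\lambda:=\frac1{2\pi^2N_{t_z}(T_N)},\qquad
\eta:=\begin{cases}\displaystyle\lambda T_N^2\Big(\frac1{(t_z+T_N)^2}+\frac1U\Big),&0\leq t_z\leq\frac12,\\[3mm]
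\displaystyle\frac{T_N^2\ln(2+|t_z-2|/T_N)}{\sqrt{t_z}\,(|t_z-2|+T_N)^{3/2}},&t_z>\frac12.\end{cases}$$
We will see that $\eta=O(\sqrt U)$ for all $t_z$, and that $\lambda^{-1}=\ln\frac{16}{t_z+T_N}+O(1)$ for $t_z\leq\frac12$. For $s\geq0$, let
\begin{align}\label{elldef}
\ell_s(\epsilon):=\begin{cases}\ln s,&|\epsilon|\leq2s,\\ \ln\frac{|\epsilon|+\sqrt{\epsilon^2-4s^2}}2,&|\epsilon|>2s.\end{cases}
\end{align}

\begin{theorem}[Uniform expansion of the mean field]\label{uniformth}
The following hold as $U\downarrow0$, uniformly for $y\in[0,1)$.

$(a)$ Uniformly for $t_z\in[0,\infty)$, we have $\delta=O(\eta)$ and
\begin{align}\label{master}
\delta=\frac{\rho(y)}{N_{t_z}(T_N)}\int_0^\infty N_{t_z}(T_N\epsilon)k_y(\epsilon)d\epsilon+O(\eta^2).
\end{align}

$(b)$ Uniformly for $t_z\in[0,\frac12]$, with $s=t_z/T_N$,
\begin{align}\label{allorders}
\delta=\sum_{j=1}^\infty p_j(y,s)\lambda^j+O\Big(\frac{\lambda T_N^2}U\Big),\qquad|p_j(y,s)|\leq\frac{C^j}{(1+s)^{2j}},
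\end{align}
and the series converges. The $p_j(y,s)$ are the Taylor coefficients of $x/f_\BCS(y)-1$, where $x=x(\lambda)$ is the solution with $x(0)=f_\BCS(y)$ of
$$J(x,y)=\lambda\int_0^\infty\big(\ell_s(\epsilon)-\ell_s(1)\big)K(x^2,y;\epsilon)d\epsilon.$$
\end{theorem}
\begin{proof}See Section \ref{uniformsubsec}.\end{proof}

\begin{remark}\upshape
For $t_z=0$, formula \eqref{TN2D} and Lemma \ref{smalltlemma} give
$$\lambda^{-1}=\sqrt{4\pi^2/U+a_1}+\ln(\pi/2)-\gamma+O(U^{-1/2}e^{-4\pi/\sqrt U}).$$
Hence \eqref{allorders} continues \eqref{old2D} to a convergent power series in $\sqrt U$, with relative error $O(U^{-1/2}e^{-4\pi/\sqrt U})$ at all temperatures. At $T=0$ this also follows from \eqref{TN2D} and \cite{LL2}.
\end{remark}

\subsection{The leading correction in three dimensions}
For $D\in\R$ and $\epsilon\geq0$, let
$$\omega_D(\epsilon):=2\sqrt{D_+}-\sqrt{(D+\epsilon)_+}-\sqrt{(D-\epsilon)_+}.$$

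\begin{theorem}[Size and sign of the 3D correction]\label{3Dth}
The following hold as $U\downarrow0$, uniformly for $y\in[0,1)$.

$(a)$ Uniformly for $T_N\leq t_z\leq\frac12$,
\begin{align}\label{signchange}
\delta=\frac{\rho(y)T_N^2}{16\ln(16/t_z)}\bigg(\frac1{t_z^2}-\frac{\pi^2}{4U}+O\Big(\frac{T_N^2}{t_z^4}+\frac1{U\ln(16/t_z)}\Big)\bigg).
\end{align}
In particular, let $t_z=\alpha\sqrt U$ with $\alpha>0$ fixed. For small $U$ and all $y$, we have $\delta>0$ if $\alpha<2/\pi$ and $\delta<0$ if $\alpha>2/\pi$.

$(b)$ Uniformly for $t_z$ in compact subsets of $(0,\infty)\setminus\{2\}$,
$$\delta=-\frac{\rho(y)N_{t_z}''(0)}{4N_{t_z}(0)^2}\frac{T_N^2}U\big(1+O(U)\big)<0.$$

$(c)$ Uniformly for $t_z\in[1,4]$,
$$\delta=\frac{\rho(y)\sqrt{T_N}}{4\pi^2\sqrt{t_z}\,N_{t_z}(0)}\int_0^\infty\omega_{(2t_z-4)/T_N}(\epsilon)k_y(\epsilon)d\epsilon+O(T_N).$$
For $t_z=2$, the integral is independent of $U$ and strictly positive.
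\end{theorem}
\begin{proof}See Section \ref{3Dsubsec}.\end{proof}

By Theorems \ref{Neelth}, \ref{crossoverth}, and \ref{3Dth}, the bound $\delta=O(\eta)$ is sharp for every fixed $t_z\geq0$ and $y\in[0,1)$.

\subsection{The 2D mean field at arbitrary coupling}

\begin{theorem}[Monotonicity of the 2D gap ratio]\label{monotoneth}
For each $y\in[0,1)$, the function $U\mapsto\hat m(U,0,yT_N(U,0))$ is strictly increasing on $(0,\infty)$. In particular, it is larger than $f_\BCS(y)$ for every $U>0$.
\end{theorem}
\begin{proof}See Section \ref{monotonesubsec}.\end{proof}

\section{Analysis of the mean-field equation}\label{eqsec}

\subsection{Estimates for the kernel}
For $y>0$, the partial fraction expansion of $\tanh$ reads
\begin{align}\label{matsubara}
\varphi_y(Z)=4y\sum_{n=0}^\infty\frac1{Z+(2n+1)^2\pi^2y^2}.
\end{align}
Thus, for all $y\geq0$, $\varphi_y$ is holomorphic in $\re Z>0$, and $|\varphi_y^{(j)}(Z)|\leq|\varphi_y^{(j)}(\re Z)|$ there. Moreover,
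\begin{align}\label{phibound}
(-1)^j\varphi_y^{(j)}(Z)\asymp(Z+y^2)^{-j-1/2},\qquad j=0,1,2,
\end{align}
for $Z,y\geq0$ not both zero. Indeed, both sides are positive and continuous on the compact set $Z+y^2=1$, and they scale in the same way under $(Z,y)\mapsto(\alpha^2Z,\alpha y)$.

Cutting off the integral for $J$ at a large value of $\epsilon$ and rescaling its first term, we also find (cf.\ \cite[Lemma 6.5]{LL1})
\begin{align}\label{Jscaling}
J(\alpha x,\alpha y)=J(x,y)-\ln\alpha,\qquad\alpha>0.
\end{align}

\begin{lemma}\label{kernellemma}
Let $W_y(\epsilon):=-\varphi_y'(f^2+\epsilon^2)$. Uniformly for $y\in[0,1)$ and $\epsilon>0$, we have $f^2\asymp1-y$, $\rho(y)\asymp1$, and
\begin{gather}\label{Wbound}
W_y(\epsilon)\asymp(1+\epsilon)^{-3},\qquad2\rho(y)\int_0^\infty W_y\,d\epsilon=1,\qquad\int_0^\infty k_y\,d\epsilon=0,\\ \label{kbound}
|k_y(\epsilon)|\leq C(1+\epsilon)^{-3},\qquad k_y(\epsilon)=-\frac1{2\epsilon^3}+O(\epsilon^{-5})\quad\text{for $\epsilon\geq1$}.
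\end{gather}
\end{lemma}
\begin{proof}
Since $f^2+y^2\asymp1$, the bound on $W_y$ follows from \eqref{phibound}. By \eqref{Jscaling}, $xJ_x+yJ_y=-1$. Along $x=f$ we have $J_xf'+J_y=0$, so $J_x(f,y)(f-yf')=-1$; for $y=0$ this is immediate from \eqref{Jscaling}. As $J_x(f,y)=-2f\int_0^\infty W_y\,d\epsilon$, we obtain the second relation in \eqref{Wbound}, and hence $\rho\asymp1$. The third relation is the definition of $f$.

For $y\geq\frac12$, \eqref{Jscaling} and \eqref{phibound} give
$$-\ln y=J(0,y)-J(f,y)=\int_0^{f^2}\int_0^\infty|\varphi_y'(X+\epsilon^2)|d\epsilon\,dX\asymp f^2.$$
For $y\leq\frac12$ we have $f\asymp1$. Thus $f^2\asymp1-y$ on $[0,1)$.

If $y\leq\frac12$ and $\epsilon\leq1$, then $k_y(\epsilon)$ is bounded because $f\asymp1$. Otherwise we write
$$k_y(\epsilon)=\frac1{f^2}\int_0^{f^2}\varphi_y'(X+\epsilon^2)dX+\frac1{f^2}\int_y^1\frac{dw}{2w^2\cosh^2(\frac\epsilon{2w})}.$$
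The second term is $O(e^{-\epsilon/2})$ because $1-y\leq Cf^2$. The first is $O((1+\epsilon)^{-3})$ by \eqref{phibound}. For $\epsilon\geq1$ it equals $-\frac1{2\epsilon^3}+O(\epsilon^{-5})$, since $\varphi_y'(Z)=-\frac12Z^{-3/2}+O(e^{-\sqrt Z/2})$ for $Z\geq1$.
\end{proof}

\subsection{Solution for a nearly constant density of states}
For functions on $(0,\infty)$, we use the norm
$$\|v\|:=\int_0^\infty\frac{|v(\epsilon)|}{(1+\epsilon)^3}d\epsilon.$$
In the next lemma the unknown is $\hat m^2/f^2-1$. With this choice, nothing degenerates as $y\uparrow1$.

\begin{lemma}\label{fixedpointlemma}
There is a $c_0>0$ such that, for every $y\in[0,1)$ and every complex-valued $v$ with $\|v\|\leq c_0$, there is a number $M_y(v)$ with the following properties.
\begin{enumerate}[$(a)$]
\item $x=f(1+M_y(v))$ solves $\int_0^\infty(1+v(\epsilon))K(x^2,y;\epsilon)d\epsilon=0$, and $x>0$ if $v$ is real.
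\item $M_y(v)=\rho(y)\int_0^\infty vk_y\,d\epsilon+O(\|v\|^2)$ and $|M_y(v)-M_y(\tilde v)|\leq C\|v-\tilde v\|$.
\item For any $v$ of finite norm, $\zeta\mapsto M_y(\zeta v)$ is holomorphic for $|\zeta|\,\|v\|<c_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For complex $z$ with $|z|\leq\frac12$, let
$$\mathcal T_v(z):=z+\frac{2\rho(y)}{f^2}\int_0^\infty(1+v(\epsilon))K\big(f^2(1+z),y;\epsilon\big)d\epsilon.$$
The $z$-derivative of $f^{-2}K(f^2(1+z),y;\epsilon)$ is
$$\varphi_y'\big(f^2(1+z)+\epsilon^2\big)=-W_y(\epsilon)+O\big(|z|(1+\epsilon)^{-5}\big),$$
by \eqref{phibound} with $j=2$. Lemma \ref{kernellemma} therefore gives
$$\mathcal T_v(0)=2\rho(y)\int_0^\infty vk_y\,d\epsilon=O(\|v\|),\qquad\mathcal T_v'(z)=O(|z|+\|v\|),$$
as well as $|\mathcal T_v(z)-\mathcal T_{\tilde v}(z)|\leq C\|v-\tilde v\|$. Choose first $r_0\leq\frac12$ and then $c_0$ so small that $|\mathcal T_v'|\leq\frac12$ on the disk $|z|\leq r_0$ and $|\mathcal T_v(0)|\leq r_0/2$. Then $\mathcal T_v$ is a contraction of this disk. Its fixed point satisfies $|z(v)|\leq2|\mathcal T_v(0)|$, hence $z(v)=\mathcal T_v(0)+O(\|v\|^2)$, and it is Lipschitz in $v$. It is the uniform limit of the iterates of $0$, so it is real for real $v$, and $z(\zeta v)$ is holomorphic in $\zeta$. Set $M_y(v):=\sqrt{1+z(v)}-1$.
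\end{proof}

\subsection{The sign of the kernel}

\begin{lemma}\label{signlemma}
Let $y\in[0,1)$.

$(a)$ If $X>0$ and $K(X,y;\cdot)$ has a zero $\epsilon_*>0$, then it is positive on $(0,\epsilon_*)$ and negative on $(\epsilon_*,\infty)$.

$(b)$ For every $b>0$, we have $\int_0^\infty k_y(\sqrt{\epsilon^2+b})d\epsilon<0$.
\end{lemma}
\begin{proof}
Write each term of \eqref{matsubara} as a Laplace integral and apply Poisson summation. This gives
$$\varphi_y(Z)=\int_0^\infty e^{-rZ}\vartheta(y^2r)\frac{dr}{\sqrt{\pi r}},\qquad\vartheta(r):=\sum_{m\in\Z}(-1)^me^{-m^2/(4r)}.$$
The formula also holds for $y=0$, with $\vartheta(0)=1$. Hence
\begin{align}\label{laplace}
K(X,y;\epsilon)=\int_0^\infty e^{-r\epsilon^2}\kappa(r)\frac{dr}{\sqrt{\pi r}},\qquad\kappa(r):=e^{-Xr}\vartheta(y^2r)-\vartheta(r).
\end{align}
Gauss's identity $\sum_m(-1)^mq^{m^2}=\prod_{n\geq1}\frac{1-q^n}{1+q^n}$ yields
$$g(r):=-\ln\vartheta(r)=\sum_{j\geq1\text{ odd}}\frac2j\,\frac1{e^{j/(4r)}-1},\qquad g'(r)=\sum_{j\geq1\text{ odd}}\frac8{j^2}\Big(\frac{j/(8r)}{\sinh(j/(8r))}\Big)^2.$$
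So $g'$ is positive and strictly increasing. In particular, $\kappa$ decays exponentially at infinity, and clearly $\kappa(r)=O(r)$ as $r\downarrow0$. The sign of $\kappa(r)$ is that of
$$\frac{g(r)-g(y^2r)}r-X=\int_{y^2}^1g'(ur)du-X,$$
which is strictly increasing in $r$.

If $K(X,y;\cdot)$ has a zero, then $\kappa$ takes both signs. Hence there is an $r_*\in(0,\infty)$ such that $\kappa<0$ on $(0,r_*)$ and $\kappa>0$ on $(r_*,\infty)$. For each $r\neq r_*$, the quantity $e^{(r_*-r)b}\kappa(r)$ is then strictly decreasing in $b\geq0$. By \eqref{laplace}, $e^{r_*\epsilon^2}K(X,y;\epsilon)$ is strictly decreasing in $\epsilon$, which proves $(a)$.

For $X=f^2$, a zero exists because $\int_0^\infty k_y\,d\epsilon=0$. The function
$$b\mapsto e^{r_*b}f^2\int_0^\infty k_y\big(\sqrt{\epsilon^2+b}\big)d\epsilon=\int_0^\infty e^{(r_*-r)b}\kappa(r)\frac{dr}{2r}$$
is strictly decreasing and vanishes at $b=0$. This proves $(b)$.
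\end{proof}

\section{Asymptotics for the density of states}\label{densitysec}
Let $d\mu(u)=du/(\pi\sqrt{4-u^2})$ be the law of $2\cos k$ on $(-2,2)$, and put
$$(A_tg)(\epsilon):=\int g(\epsilon+tu)d\mu(u),\qquad\text{so that}\quad N_t=A_tN_0.$$
For $t>0$, $A_t$ is convolution with $m_t(w):=\pi^{-1}(4t^2-w^2)^{-1/2}1_{|w|<2t}$.

It is classical that $2\pi^2N_0(\epsilon)$ is the complete elliptic integral of the first kind with complementary modulus $|\epsilon|/4$. Thus, by \cite[(19.8.5) and (19.12.1)]{DLMF}, for $0<|\epsilon|<4$,
\begin{align}\label{N0}
N_0(\epsilon)=\frac1{\pi\AGM(4,|\epsilon|)}=-\frac1{4\pi^2}\sum_{j=0}^\infty\frac\partial{\partial\nu}\Big[B(\nu)^2\Big|\frac\epsilon4\Big|^{2\nu}\Big]_{\nu=j}.
\end{align}
Here $\AGM$ is the arithmetic-geometric mean and
$$B(\nu):=\frac{\Gamma(\nu+\frac12)}{\sqrt\pi\,\Gamma(\nu+1)}=\int\Big|\frac u2\Big|^{2\nu}d\mu(u).$$
In particular, $N_0$ decreases on $(0,4)$ to the limit $\frac1{4\pi}$. It vanishes for $|\epsilon|>4$.

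\subsection{Small interlayer hopping}
The function $\ell_t$ in \eqref{elldef} is the equilibrium potential of $[-2t,2t]$, that is, $\ell_t=A_t\ln|\cdot|$. The term $j=0$ in \eqref{N0} is $\frac1{2\pi^2}\ln\frac{16}{|\epsilon|}$, so we write, on all of $\R$,
$$N_t=L_t+R_t,\qquad L_t:=\frac{\ln16-\ell_t}{2\pi^2}=A_tL_0,\qquad R_t=A_tR_0.$$

\begin{lemma}\label{smalltlemma}
Uniformly for $t\in[0,\frac12]$ and $\epsilon\in[0,2]$, not both zero,
\begin{gather}\label{Nsize}
2\pi^2N_t(\epsilon)=\ln\frac{16}{\epsilon+t}+O(1)\asymp\ln\frac{16}{\epsilon+t},\\ \label{Rexpansion}
R_t(\epsilon)-R_t(0)=\frac{\epsilon^2}{64}\big(N_t(\epsilon)+O(1)\big).
\end{gather}
Moreover, $|R_t(0)|\leq Ct^2\ln\frac{16}t$, and $|R_t(\epsilon)|\leq C\ln(2+|\epsilon|)$ for all $\epsilon\in\R$.
\end{lemma}
\begin{proof}
By \eqref{N0}, $R_0(\epsilon)=\epsilon^2(h_1(\epsilon)\ln\frac{16}{|\epsilon|}+h_2(\epsilon))$ on $(-4,4)$, where $h_1$ and $h_2$ are even and analytic and $h_1(0)=\frac1{128\pi^2}$. Also $|R_0(\epsilon)|\leq C\ln(2+|\epsilon|)$ on $\R$. Averaging gives the last two assertions. Formula \eqref{Nsize} follows from $\ell_t(\epsilon)=\ln(\epsilon+t)+O(1)$ and the bound $N_t\geq\frac1{4\pi}$ on $[0,2]$.

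On $[-3,3]$, $R_0'$ is absolutely continuous and $R_0''=\frac1{32}L_0+O(1)$. Hence $R_t''=\frac1{32}L_t+O(1)$ on $[-2,2]$. For $0<w<\epsilon$ we have $L_t(w)=L_t(\epsilon)+O(1+\ln\frac\epsilon w)$. Since $R_t'(0)=0$,
$$R_t(\epsilon)-R_t(0)=\int_0^\epsilon(\epsilon-w)R_t''(w)dw=\frac{\epsilon^2}{64}\big(L_t(\epsilon)+O(1)\big),$$
which gives \eqref{Rexpansion}.
\end{proof}

\begin{lemma}\label{elllemma}
For $s\geq0$, we have $\|\ell_s-\ell_s(1)\|\leq C(1+s)^{-2}$. If $g$ is bounded and measurable on $(0,\infty)$, then
\begin{align}\label{ellidentity}
\int_0^\infty(\ell_s-\ell_0)g\,d\epsilon=\int_0^s\frac{da}a\int_0^\infty\Big(g(\epsilon)-g\big(\sqrt{\epsilon^2+4a^2}\big)\Big)d\epsilon,
\end{align}
where the inner integral is understood as an improper integral.
\end{lemma}
\begin{proof}
For $s\leq\frac12$, the norm bound follows from $|\ell_s(\epsilon)|\leq C+|\ln\epsilon|$. For $s\geq\frac12$, it follows from
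\begin{align}\label{arccosh}
\ell_s(\epsilon)-\ell_s(1)=1_{\epsilon>2s}\arccosh\frac\epsilon{2s},\qquad\int_{2s}^\infty\arccosh\Big(\frac\epsilon{2s}\Big)\frac{d\epsilon}{\epsilon^3}=\frac1{8s^2}.
\end{align}
Next, $a\,\partial_a\ell_a(\epsilon)=1-1_{\epsilon>2a}\,\epsilon/\sqrt{\epsilon^2-4a^2}$, and this function has $L^1(0,\infty)$-norm $4a$. So Fubini's theorem applies to $\int_0^\infty\int_0^s\partial_a\ell_a\,g\,da\,d\epsilon$. To obtain \eqref{ellidentity}, cut off the $\epsilon$-integral at $E$, take $\sqrt{\epsilon^2-4a^2}$ as a new variable in the second term, and use that $E-\sqrt{E^2-4a^2}\to0$ as $E\to\infty$.
\end{proof}

\subsection{Interlayer hopping bounded away from zero}

\begin{lemma}\label{largetlemma}
$(a)$ $N_t(\epsilon)$ is smooth in $(t,\epsilon)$ on the set $|\epsilon|<\min(2t,|2t-4|)$, and $N_t''(0)$ stays bounded as $t\uparrow2$.

$(b)$ Uniformly for $t\geq\frac12$ and $0<\epsilon\leq t/8$, we have $N_t(0)\asymp1/t$ and
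\begin{align}\label{modulus}
\Big|\frac{N_t(\epsilon)}{N_t(0)}-1\Big|\leq\frac{C\epsilon^2}{\sqrt t\,(|t-2|+\epsilon)^{3/2}}.
\end{align}

$(c)$ Uniformly for $t\in[\frac12,4]$ and $\epsilon\geq0$,
\begin{align}\label{cusp}
N_t(\epsilon)-N_t(0)=\frac{\omega_{2t-4}(\epsilon)}{4\pi^2\sqrt t}+O(\epsilon^{3/2}).
\end{align}
\end{lemma}
\begin{proof}
Let $\tilde N(w):=1/(\pi\AGM(4,|w|))$ for all $w\neq0$. This function is even, locally integrable, and smooth away from $0$. The function $A_t\tilde N(\epsilon)$ is smooth in $(t,\epsilon)$ for $|\epsilon|<2t$. To see this, split $\tilde N$ with a cutoff supported close to $0$. One piece is smooth, and on the support of the other piece the kernel $m_t(w-\epsilon)$ is smooth.

Put $D:=2t-4$. Subtracting the contributions of $w>4$ and $w<-4$, we find for $|\epsilon|<2t$ that
\begin{align}\label{decomposition}
N_t(\epsilon)=A_t\tilde N(\epsilon)-S_t(D+\epsilon)-S_t(D-\epsilon),
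\end{align}
where the substitution $|w|=4+(1-u)d$ gives
$$S_t(d)=\sqrt{d_+}\,b(t,d),\qquad b(t,d):=\int_0^1\frac{\tilde N(4+(1-u)d)}{\pi\sqrt{u(4t-ud)}}\,du.$$
The function $b$ is smooth for $-4<d<4t$, and $b(t,0)=1/(4\pi^2\sqrt t)$. Since $S_t$ is smooth away from $0$ and vanishes for $d<0$, part $(a)$ follows.

Now let $t\in[\frac12,4]$ and $\epsilon\leq t/8$. By \eqref{decomposition}, $N_t(0)$ is continuous in $t$, and it is positive. By evenness, $A_t\tilde N(\epsilon)-A_t\tilde N(0)=O(\epsilon^2)$. If $H(d)$ is $d_+^\alpha$ times a smooth function, with $\alpha\in\{\frac12,\frac32\}$, then
$$|H(D+\epsilon)+H(D-\epsilon)-2H(D)|\leq C\epsilon^2(|D|+\epsilon)^{\alpha-2}.$$
This follows from Taylor's theorem if $\epsilon\leq|D|/2$, and otherwise each term is $O(\epsilon^\alpha)$. The choice $H=S_t$ gives \eqref{modulus}. The choice $H(d)=S_t(d)-b(t,0)\sqrt{d_+}$ gives \eqref{cusp} for $\epsilon\leq t/8$. For larger $\epsilon$, \eqref{cusp} holds because $|\omega_D(\epsilon)|\leq2\sqrt\epsilon$ and $N_t\leq\|N_0\|_{L^3}\|m_t\|_{L^{3/2}}\leq C$.

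Finally, let $t\geq4$. For $|\epsilon|\leq t/8$ and $|w|\leq4$, we have $m_t(w-\epsilon)\asymp t^{-1}$ and $|m_t''(w-\epsilon)|\leq Ct^{-3}$. Hence $N_t(0)\asymp t^{-1}$ and $|N_t(\epsilon)-N_t(0)|\leq C\epsilon^2t^{-3}$, which gives $(b)$.
\end{proof}

\subsection{Proof of Theorem \ref{densityth}}\label{densitysubsec}
The smoothness and the formula for $t=2$ are contained in Lemma \ref{largetlemma}. If $t>2$, then $N_t''(0)=\int_{-4}^4N_0m_t''\,dw>0$, because $m_t''>0$ on $(-2t,2t)$.

Let $0<t<2$. Put $\xi:=t^2/4\in(0,1)$, $\theta:=\xi\,d/d\xi$, and $n(\xi):=N_t(0)>0$. For smooth $g$, integration by parts gives
$$\int ug'(\epsilon+tu)d\mu(u)=t\int(4-u^2)g''(\epsilon+tu)d\mu(u),$$
that is, $(\partial_t^2+t^{-1}\partial_t)A_tg=4\partial_\epsilon^2A_tg$. By approximation in $L^1$, $N_t(\epsilon)$ satisfies this equation as a distribution, and hence pointwise where it is smooth. Therefore
\begin{align}\label{darboux}
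t^2N_t''(0)=\theta^2n.
\end{align}

Termwise integration of \eqref{N0} gives
$$n(\xi)=-\frac1{4\pi^2}\frac\partial{\partial\nu}\bigg[\sum_{j=0}^\infty B(j+\nu)^3\xi^{j+\nu}\bigg]_{\nu=0}.$$
Since $(\nu+1)B(\nu+1)=(\nu+\frac12)B(\nu)$, the operator $\theta^3-\xi(\theta+\frac12)^3$ maps the bracket to $\nu^3B(\nu)^3\xi^\nu$. So this hypergeometric operator annihilates $n$. In terms of $P:=n+6\theta n$ and $Q:=(1-\xi)^{3/2}\theta^2n$, we obtain
\begin{align}\label{system}
\theta Q=\tfrac18\xi\sqrt{1-\xi}\,P,\qquad\theta P=\tfrac16(P-n)+6(1-\xi)^{-3/2}Q.
\end{align}
The series shows that $Q\sim\frac1{32\pi^2}\xi\ln\frac1\xi>0$ as $\xi\downarrow0$. Lemma \ref{largetlemma} $(a)$ and \eqref{darboux} show that $Q\to0$ as $\xi\uparrow1$.

Suppose that $Q$ has a first zero $\xi_1\in(0,1)$. Then $\theta Q(\xi_1)\leq0$, so \eqref{system} gives $P(\xi_1)\leq0$ and $\theta P(\xi_1)<0$. Hence $P$, and then also $Q$, is negative immediately to the right of $\xi_1$. By \eqref{system}, both decrease strictly as long as both are negative. Thus $Q$ is negative and decreasing on $(\xi_1,1)$, which contradicts $Q\to0$. We conclude that $Q>0$ on $(0,1)$, and \eqref{darboux} completes the proof. \qed

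\section{Asymptotics for the N\'eel temperature}\label{Neelsec}
Let $F_t(T):=\int_0^\infty N_t(\epsilon)\varphi_T(\epsilon^2)d\epsilon$. This is a decreasing function of $T$, and $F_t(\tau)=1/U$.

\begin{lemma}\label{apriorilemma}
For all $t\geq0$, we have $\tau\leq T_N(U,0)=T_0(1+O(\sqrt U))\leq2T_0$. For $t\leq\frac12$,
\begin{align}\label{Ubound}
\frac1U\geq c\int_0^2\frac{N_t(w)}{w+\tau}dw\geq c\ln\Big(\frac{16}{t+\tau}\Big)\ln\frac1\tau.
\end{align}
\end{lemma}
\begin{proof}
The functions $N_0(\epsilon)$ and $\varphi_T(\epsilon^2)$ are even and nonincreasing on $(0,\infty)$. Writing them as superpositions of indicator functions of centered intervals, we see that $\int_\R N_0(\epsilon+w)\varphi_T(\epsilon^2)d\epsilon$ is largest at $w=0$. Hence $F_t\leq F_0$, and the first claim follows from \eqref{TN2D}.

The first inequality in \eqref{Ubound} follows from \eqref{phibound}. For the second, restrict the integral to $w\leq\sqrt\tau$, where $\ln\frac{16}{w+t}\geq\frac12\ln\frac{16}{t+\tau}$, and use \eqref{Nsize}.
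\end{proof}

\subsection{Proof of Theorem \ref{Neelth} $(a)$}
Apply \eqref{TN2D} with the coupling $1/F_0(\tau)$, whose 2D N\'eel temperature is $\tau$. Taking logarithms and squaring, we get
\begin{align}\label{F0}
4\pi^2F_0(\tau)+a_1=\Big(\ln\frac{32e^\gamma}{\pi\tau}\Big)^2+O\Big(\tau^2\ln\frac1\tau\Big),
\end{align}
where the error is $O(\tau^2/U)$ by \eqref{Ubound}. Put $\Phi(\epsilon):=\varphi_\tau(\epsilon^2)$. Since $\ell_t(\tau\epsilon)=\ln\tau+\ell_s(\epsilon)$, the identity \eqref{ellidentity} with $g(\epsilon)=\varphi_1(\epsilon^2)$ gives $\int_0^\infty(\ell_t-\ell_0)\Phi\,d\epsilon=\Psi(s)/2$. Therefore
\begin{align}\label{FtF0}
\frac1U-F_0(\tau)=-\frac{\Psi(s)}{4\pi^2}+\frac12\int_\R(A_tR_0-R_0)\Phi\,d\epsilon.
\end{align}

We claim that the last integral is $O(t^2/U)$. If $g'$ is absolutely continuous, then Taylor's formula and the symmetry of $\mu$ give
\begin{align}\label{taylor}
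|A_tg(\epsilon)-g(\epsilon)|\leq t\int_{-2t}^{2t}|g''(\epsilon+w)|dw.
\end{align}
Let $\chi$ be an even smooth cutoff, supported in $3\leq|\epsilon|\leq5$ and equal to $1$ near $\pm4$. The contribution of $\chi R_0$ equals $\int_\R\chi R_0(A_t\Phi-\Phi)d\epsilon$. This is $O(t^2)$, because $|\Phi''|\leq C$ for $|\epsilon|\geq2$. The function $g=(1-\chi)R_0$ satisfies $|g''|\leq C\ln\frac{16}{|\epsilon|}$ for $|\epsilon|\leq3$ and $|g''|\leq C\epsilon^{-2}$ for $|\epsilon|\geq1$. By \eqref{taylor} and \eqref{Nsize}, $|A_tg-g|$ is at most $Ct^2N_t(\epsilon)$ for $|\epsilon|\leq2$ and at most $Ct^2\epsilon^{-2}$ for $|\epsilon|\geq2$. Its contribution is thus $O(t^2F_t(\tau)+t^2)$, which proves the claim. Now \eqref{Neelimplicit} follows from \eqref{F0} and \eqref{FtF0}.

To prove \eqref{Neelexplicit}, we first bound $\Psi$. By \eqref{phibound}, $0\leq-J(x,1)\leq Cx^2$. By \eqref{Jscaling}, $-J(x,1)=\ln x-J(1,1/x)\leq\ln x-J(1,1)$ for $x\geq1$. Hence, for $a>0$,
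\begin{align}\label{Psibound}
0\leq a\Psi'(a)\leq2\ln(1+a)+C,\qquad0\leq\Psi(a)\leq\big(\ln(1+a)+C\big)^2.
\end{align}
Let $\sigma\leq U^{-1/2}$, $\beta:=\ln(2+\sigma)$, and $h:=\ln(T_0/\tau)$, so that $s=\sigma e^h$. Both $t$ and $\tau$ are exponentially small, so \eqref{Neelimplicit} implies
\begin{align}\label{heq}
\frac{4\pi h}{\sqrt U}+h^2=a_1+\Psi(\sigma e^h)+O(U).
\end{align}
Lemma \ref{apriorilemma} gives $h\geq-C\sqrt U$. If $h\geq0$, then $\Psi(\sigma e^h)\leq(h+C\beta)^2$, and so $4\pi h/\sqrt U\leq C\beta h+C\beta^2$. Since $\beta\leq C\ln\frac1U$, in both cases
\begin{align}\label{hbound}
|h|\leq C\beta^2\sqrt U=o(1).
\end{align}
By \eqref{Psibound} and \eqref{hbound}, both $h^2$ and $\Psi(\sigma e^h)-\Psi(\sigma)$ are $O(\beta^3\sqrt U)$. Inserting this in \eqref{heq} gives \eqref{Neelexplicit}. \qed

\subsection{Proof of Theorem \ref{Neelth} $(b)$}
We use the standard identity
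$$\int_0^E\tanh\Big(\frac w{2\tau}\Big)\frac{dw}w=\ln\frac{2e^\gamma E}{\pi\tau}+\int_E^\infty\Big(1-\tanh\frac w{2\tau}\Big)\frac{dw}w$$
with $E=4+2t$. It turns the equation $F_t(\tau)=1/U$ into
$$\ln\tau=\ln\frac{8+4t}{\pi e^{-\gamma}}-\frac{1/U-b_0(t)}{N_t(0)}+I,\qquad I:=\int_0^\infty\Big(\frac{N_t(w)}{N_t(0)}-1\Big)\Big(\tanh\frac w{2\tau}-1\Big)\frac{dw}w.$$
The second factor in $I$ is at most $2e^{-w/\tau}$ in absolute value.

If $\tau\leq t\leq\frac12$, then \eqref{elldef} and Lemma \ref{smalltlemma} bound the first factor by $C(w/t)1_{w>2t}+Cw^2$. Hence $I=O(e^{-2t/\tau}+\tau^2)$.

If $t\geq\frac12$, then by \eqref{modulus} the range $w\leq t/8$ contributes at most $C\min(\tau^2|t-2|^{-3/2},\sqrt\tau)$. Since $\int N_t\,dw=1$ and $N_t(0)\asymp1/t$, the range $w>t/8$ contributes at most $Ce^{-t/(8\tau)}\leq C\tau^2/t^2$. Both bounds are $O(\tau^2(|t-2|+\tau)^{-3/2})$.

This proves \eqref{Neel3D}. The last assertion of the theorem follows from $\tau\leq2T_0$. \qed

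\section{Asymptotics for $\hat m$}\label{hatmsec}

\subsection{Proof of Theorem \ref{uniformth}}\label{uniformsubsec}
We first check that $\eta=O(\sqrt U)$. For $t>\frac12$, we have $\eta\leq C\sqrt\tau$. For $t\leq\frac12$, we have $\eta=\lambda((1+s)^{-2}+\tau^2/U)$, and \eqref{Nsize} gives $\lambda^{-1}\asymp\ln\frac{16}{\tau(1+s)}\geq c$. If $1+s\leq\tau^{-1/2}$, then $\lambda\leq C/\ln\frac1\tau$, and otherwise $(1+s)^{-2}\leq\tau$. In all cases, the claim follows from $\tau\leq2T_0$.

Let $v(\epsilon):=N_t(\tau\epsilon)/N_t(\tau)-1$. We will show that
\begin{align}\label{vbound}
\|v\|\leq C\eta.
\end{align}
Then Lemma \ref{fixedpointlemma} applies, and $\delta=M_y(v)$ because \eqref{ratioeq} has only one positive solution. Part $(a)$ follows from Lemma \ref{fixedpointlemma} $(b)$ and $\int_0^\infty k_y\,d\epsilon=0$. In proving \eqref{vbound}, we use that
$$\|g(\tau\,\cdot)\|=\tau^2\int_0^\infty\frac{|g(w)|}{(w+\tau)^3}dw.$$

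Suppose that $t>\frac12$, and put $d:=|t-2|$. By Lemma \ref{largetlemma} $(b)$ and $\int N_t\,dw=1$,
$$\Big\|\frac{N_t(\tau\,\cdot)}{N_t(0)}-1\Big\|\leq\frac{C\tau^2}{\sqrt t}\int_0^\infty\frac{w^2dw}{(d+w)^{3/2}(w+\tau)^3}+\frac{C\tau^2}{t^2},$$
where the last term accounts for $w>t/8$. If $d\leq\tau$, the integral is at most $C\tau^{-3/2}$. If $d>\tau$, splitting it at $w=d$ bounds it by $Cd^{-3/2}\ln(2+d/\tau)$. So the right-hand side is $O(\eta)$. Since also $N_t(\tau)/N_t(0)=1+O(\eta)$ by \eqref{modulus}, we obtain \eqref{vbound}.

Suppose that $t\leq\frac12$. Then
$$v=\lambda v_s+2\pi^2\lambda\big(R_t(\tau\,\cdot)-R_t(\tau)\big),\qquad v_s:=\ell_s(1)-\ell_s.$$
By Lemma \ref{smalltlemma} and \eqref{Ubound}, we have $|R_t(\tau)-R_t(0)|\leq C\tau^2N_t(\tau)\leq C\tau^2/U$ and
$$\|R_t(\tau\,\cdot)-R_t(0)\|\leq C\tau^2\int_0^2\frac{N_t(w)}{w+\tau}dw+C\tau^2\leq\frac{C\tau^2}U.$$
Thus $\|v-\lambda v_s\|\leq C\lambda\tau^2/U$. Since $\|v_s\|\leq C(1+s)^{-2}$ by Lemma \ref{elllemma}, we again obtain \eqref{vbound}.

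In the latter case, the Lipschitz bound in Lemma \ref{fixedpointlemma} gives $\delta=M_y(\lambda v_s)+O(\lambda\tau^2/U)$. The function $\zeta\mapsto M_y(\zeta v_s)$ is holomorphic and bounded by $C$ on the disk $|\zeta|<c(1+s)^2$, and it vanishes at $0$. This disk contains $\lambda$, because $\lambda(1+s)^{-2}\leq\eta$. Cauchy's estimates now give \eqref{allorders}, and Lemma \ref{fixedpointlemma} $(a)$ gives the stated description of the $p_j$. \qed

\subsection{Proof of Theorem \ref{crossoverth}}\label{crossoversubsec}
We begin by computing the first coefficient in \eqref{allorders}. By Lemma \ref{fixedpointlemma} $(b)$,
$$p_1(y,s)=-\rho(y)\int_0^\infty\ell_sk_y\,d\epsilon,$$
and in particular $fp_1(y,0)=2\pi c_1(y)$. For $a>0$, let
$$G(a):=-\int_0^\infty k_y\big(\sqrt{\epsilon^2+4a^2}\big)d\epsilon=\frac{J(2a,1)-J(\sqrt{f^2+4a^2},y)}{f^2}.$$
Lemma \ref{signlemma} $(b)$ and \eqref{kbound} give
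\begin{align}\label{Gbound}
0<G(a)\leq\frac C{(1+a)^2},\qquad G(a)=\frac1{8a^2}+O(a^{-4})\quad\text{for $a\geq1$}.
\end{align}
The identity \eqref{ellidentity} with $g=k_y$ gives $p_1(y,s)=p_1(y,0)-\rho(y)\int_0^sG(a)\frac{da}a$. Since $p_1(y,s)\to0$ as $s\to\infty$, it follows that
\begin{align}\label{p1}
p_1(y,s)=\rho(y)\int_s^\infty G(a)\frac{da}a=\frac{2\pi c_1(y,s)}f.
\end{align}
Together with \eqref{Gbound}, this proves the continuity, positivity, monotonicity, and limiting behavior of $c_1(y,\cdot)$.

For $y=0$, \eqref{Jscaling} gives $J(\sqrt{f^2+4a^2},0)=-\frac12\ln(1+4a^2/f^2)$ with $f=\pi e^{-\gamma}$. Hence
$$c_1(0,\sigma)-c_1(0)=\frac f{4\pi}\Big(\Psi(\sigma)+\frac12\Li_2(-4\sigma^2/f^2)\Big).$$
Since $c_1(0)=e^{-\gamma}a_1/4$ by \cite[Section 1.2]{LL2}, this is \eqref{dilog}.

As $f\asymp\sqrt{1-y}$, formula \eqref{crossover} is equivalent to
\begin{align}\label{goal}
\delta=p_1(y,\sigma)\frac{\sqrt U}{2\pi}+O(U).
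\end{align}
If $\sigma\geq U^{-1/2}$, then $s\geq\sigma/2$ by Lemma \ref{apriorilemma}, so $\eta=O(U)$. Thus $\delta$ and $p_1(y,\sigma)$ are both $O(U)$, and \eqref{goal} holds.

If $\sigma\leq U^{-1/2}$, let $h$ and $\beta$ be as in \eqref{hbound}. By \eqref{Nsize},
$$\frac1\lambda=\ln\frac{16}{T_0(\sigma+e^{-h})}+O(1)=\frac{2\pi}{\sqrt U}+O(\beta),\qquad\text{so}\quad\lambda=\frac{\sqrt U}{2\pi}+O(\beta U).$$
Since $s=\sigma e^h$, \eqref{hbound}, \eqref{Gbound}, and \eqref{p1} give $p_1(y,s)=p_1(y,\sigma)+O(\beta^2\sqrt U(1+\sigma)^{-2})$. Hence, by \eqref{allorders},
$$\delta=p_1(y,s)\lambda+O(U)=p_1(y,\sigma)\frac{\sqrt U}{2\pi}+O\Big(\frac{\beta^2U}{(1+\sigma)^2}\Big)+O(U).$$
This proves \eqref{goal}, because $\beta=\ln(2+\sigma)\leq1+\sigma$. \qed

\subsection{Proof of Theorem \ref{3Dth}}\label{3Dsubsec}
By \eqref{master} and \eqref{Wbound},
\begin{align}\label{Ydef}
\delta=\frac{\rho(y)Y}{N_t(\tau)}+O(\eta^2),\qquad Y:=\int_0^\infty\big(N_t(\tau\epsilon)-N_t(0)\big)k_y(\epsilon)d\epsilon.
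\end{align}

$(a)$ Here $s\geq1$. Put $\Lambda:=\ln(16/t)$, and split $Y=Y_L+Y_R$ according to $N_t=L_t+R_t$. By \eqref{kbound} and \eqref{arccosh},
$$Y_L=-\frac1{2\pi^2}\int_{2s}^\infty\arccosh\Big(\frac\epsilon{2s}\Big)k_y(\epsilon)d\epsilon=\frac1{32\pi^2s^2}+O(s^{-4}).$$
By Lemma \ref{smalltlemma},
$$Y_R=\frac{\tau^2}{64}\int_0^{2/\tau}\big(N_t(\tau\epsilon)+O(1)\big)\epsilon^2k_y(\epsilon)d\epsilon+O(\tau^2).$$
By \eqref{kbound}, $\epsilon^2k_y(\epsilon)=-\frac12\varphi_1(\epsilon^2)+O((1+\epsilon)^{-3})$. The equation for the N\'eel temperature gives
$$\int_0^{2/\tau}N_t(\tau\epsilon)\varphi_1(\epsilon^2)d\epsilon=\frac1U+O(1).$$
Since $N_t\leq C\Lambda\leq C\ln\frac1\tau$ on $[0,2]$, we conclude that
$$Y_R=-\frac{\tau^2}{128U}+O\Big(\tau^2\ln\frac1\tau\Big)=-\frac{\tau^2}{128U}\big(1+O(\Lambda^{-1})\big),$$
where the last step uses \eqref{Ubound}. Thus
$$Y=\frac{\tau^2}{32\pi^2}\bigg(\frac1{t^2}-\frac{\pi^2}{4U}+O\Big(\frac{\tau^2}{t^4}+\frac1{U\Lambda}\Big)\bigg).$$
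Lemma \ref{smalltlemma} also gives $2\pi^2N_t(\tau)=\Lambda(1+O(t^2))\asymp\Lambda$. The factor $1+O(t^2)$ changes the large parenthesis by $O(1+t^2/U)$, which is $O(1/(U\Lambda))$ by \eqref{Ubound}. Finally, $\eta^2\leq C\Lambda^{-2}(\tau^4/t^4+\tau^4/U^2)$ is within the stated error. This proves \eqref{signchange}. For $t=\alpha\sqrt U$, the large parenthesis equals $U^{-1}(\alpha^{-2}-\pi^2/4+o(1))$, which gives the statement about the sign.

$(b)$ In this part, constants may depend on the compact set. By Lemma \ref{largetlemma} $(a)$, there is a $w_0>0$ such that $N_t(w)-N_t(0)=\frac12N_t''(0)w^2+O(w^4)$ for $|w|\leq w_0$. By \eqref{kbound}, the remainder $O(w^4)$ and the range $\epsilon>w_0/\tau$ each contribute $O(\tau^2)$ to $Y$. Hence
$$Y=\frac{N_t''(0)\tau^2}2\int_0^{w_0/\tau}\epsilon^2k_y(\epsilon)d\epsilon+O(\tau^2)=-\frac{N_t''(0)}4\tau^2\ln\frac1\tau+O(\tau^2).$$
By \eqref{Neel3D}, $\ln\frac1\tau=\frac1{N_t(0)U}+O(1)$. Moreover, $N_t(\tau)=N_t(0)+O(\tau^2)$ and $\eta=O(\tau^2/U)$. Since $N_t''(0)\geq c$ by Theorem \ref{densityth} and continuity, the claim follows from \eqref{Ydef}.

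$(c)$ We have $\omega_D(\tau\epsilon)=\sqrt\tau\,\omega_{D/\tau}(\epsilon)$ and $\|\epsilon^{3/2}\|<\infty$. So \eqref{cusp} gives
$$Y=\frac{\sqrt\tau}{4\pi^2\sqrt t}\int_0^\infty\omega_{(2t-4)/\tau}\,k_y\,d\epsilon+O(\tau^{3/2})=O(\sqrt\tau).$$
Since $N_t(\tau)=N_t(0)+O(\sqrt\tau)$ and $\eta^2=O(\tau)$, the formula follows from \eqref{Ydef}. For $t=2$, let $\epsilon_*$ be the zero of $k_y$. By \eqref{Wbound} and Lemma \ref{signlemma} $(a)$,
$$\int_0^\infty\omega_0k_y\,d\epsilon=\int_0^\infty\big(\sqrt{\epsilon_*}-\sqrt\epsilon\big)k_y(\epsilon)d\epsilon>0.$$
This completes the proof. \qed

\subsection{Proof of Theorem \ref{monotoneth}}\label{monotonesubsec}
Let $0<U_1<U_2$, and let $\tau_1<\tau_2$ be the corresponding N\'eel temperatures for $t_z=0$. Let $\hat m_1$ and $\hat m_2$ be the gap ratios at the reduced temperature $y$.

Arithmetic means, geometric means, and pointwise limits of log-convex functions are log-convex. Hence $r\mapsto\ln\AGM(4,e^r)$ is convex. By \eqref{N0}, the quotient
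$$q(\epsilon):=\frac{N_0(\tau_2\epsilon)}{N_0(\tau_1\epsilon)}$$
is therefore positive and nonincreasing on $(0,4/\tau_2)$. It vanishes on $(4/\tau_2,4/\tau_1)$.

By \eqref{ratioeq} for $U_1$, the function $K_1:=K(\hat m_1^2,y;\cdot)$ has a zero $\epsilon_*\in(0,4/\tau_1)$, and
$$\int_0^\infty N_0(\tau_2\epsilon)K_1(\epsilon)d\epsilon=\int_0^{4/\tau_1}\big(q(\epsilon)-q(\epsilon_*)\big)N_0(\tau_1\epsilon)K_1(\epsilon)d\epsilon.$$
By Lemma \ref{signlemma} $(a)$, the last integrand is nonnegative. It is positive on a set of positive measure, because $q$ is not constant. Since $K(X,y;\epsilon)$ is strictly decreasing in $X$, equation \eqref{ratioeq} for $U_2$ forces $\hat m_2>\hat m_1$. Finally, $\hat m\to f_\BCS(y)$ as $U\downarrow0$ by Theorem \ref{crossoverth}, so $\hat m>f_\BCS(y)$ for every $U>0$. \qed

\end{document}
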